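\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{colonequals}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title{Three Sectors Optimize Noise Stability\\ for Small Correlation: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For three sets, the Standard Simplex Conjecture of Isaksson and Mossel predicts that three $120$ degree sectors have the largest noise stability among partitions of $\R^{n}$ into sets of equal Gaussian measure. Heilman proved this for correlations $0<\rho<\rho_{0}(n)$. We give a short, self-contained proof, including uniqueness, for all $n\geq2$ and $0<\rho\leq10^{-4}$. A radial Lagrange multiplier reduces the problem to an inequality for a single set, which follows from Mehler's formula and the Cauchy-Schwarz inequality. The argument also gives a dimension-free stability estimate, and it applies to $-10^{-4}\leq\rho<0$ as well.
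\end{abstract}
\maketitle

\section{Introduction}\label{secintro}

The Standard Simplex Conjecture \cite{isaksson12} concerns the ways of cutting Gaussian space into $k$ pieces so that two correlated Gaussian vectors are most likely to fall in the same piece. For two pieces, Borell \cite{borell85} showed that one should cut along a hyperplane. His theorem underlies the Majority is Stablest Theorem \cite{mossel10} and the sharp Unique Games hardness of MAX-CUT \cite{khot07}. The conjecture plays the same role for the Plurality is Stablest Conjecture and for MAX-$k$-CUT \cite{isaksson12}.

To state it, let $\gamma_{n}$ be the standard Gaussian measure on $\R^{n}$, and write $\E$ for integration against $\gamma_{n}$. For $\rho\in[-1,1]$ and bounded measurable $f\colon\R^{n}\to\R$, set
$$
T_{\rho}f(x)\colonequals\int_{\R^{n}}f(\rho x+\sqrt{1-\rho^{2}}\,x')\,d\gamma_{n}(x'),\qquad
S_{\rho}(f)\colonequals\E[f\,T_{\rho}f].
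$$
The \textbf{noise stability} of a measurable set $A$ is $S_{\rho}(A)\colonequals S_{\rho}(1_{A})$.

\begin{definition}
A \textbf{partition} of $\R^{n}$ is a family of measurable sets $\{A_{i}\}_{i=1}^{k}$ with $\sum_{i}1_{A_{i}}=1$ almost everywhere. It is a \textbf{regular simplicial conical partition} if its sets are the Voronoi cells of the $k$ vertices of a regular simplex centered at the origin. For $k=3$, these are three planar $120$ degree sectors, each multiplied by the orthogonal complement of the plane.
\end{definition}

\begin{conj}[\textbf{Standard Simplex Conjecture}, \cite{isaksson12}]\label{SSC}
Let $3\leq k\leq n+1$, and consider $J\colonequals\sum_{i=1}^{k}S_{\rho}(A_{i})$ for partitions $\{A_{i}\}_{i=1}^{k}$ of $\R^{n}$.
\begin{itemize}
\item[(a)] For $\rho>0$, a regular simplicial conical partition maximizes $J$ subject to $\gamma_{n}(A_{i})=1/k$ for all $i$.
\item[(b)] For $\rho<0$, a regular simplicial conical partition minimizes $J$ over all partitions.
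\end{itemize}
\end{conj}

We prove the following form of the main theorem of Heilman \cite{heilman14}.

\begin{theorem}[\textbf{Main Theorem}]\label{thm0}
Let $k=3$, $n\geq2$ and $0<\rho\leq10^{-4}$. Then Conjecture \ref{SSC}(a) holds. Up to null sets, the only maximizers are the regular simplicial conical partitions.
\end{theorem}

The proof in \cite{heilman14} starts from the solution by Khot and Naor \cite{khot09} of the problem for $(d/d\rho)|_{\rho=0}J$. It then improves an approximately conical optimizer by a long iteration, and it requires $\rho<\rho_{0}(n)$. Heilman and Tarter \cite{heilman21} removed the dependence on $n$, using regularity theory and a second variation argument to show that maximizers are two-dimensional. Heilman \cite{heilman23} combined this dimension reduction with rearrangement and Fourier analysis on circles to treat $-1/43<\rho<1/10$. Adding numerically verified bounds for certain integral operators, he then reached $-1/2\leq\rho\leq2/5$ in \cite{heilman26}.

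Our range of $\rho$ is much smaller than these last two ranges; the contribution here is the proof. We work directly in $\R^{n}$ with an arbitrary partition. We need no existence or regularity of maximizers, no dimension reduction, no rearrangement theorem, no computer calculation, and not even the result of \cite{khot09}. The only facts we quote are the Hermite expansion of $T_{\rho}$ and the formula for its kernel.

\subsection{A Synopsis of the Main Theorem}

The first moments $\E[x1_{A_{i}}]$ of the three sets sum to zero, so they lie in a plane. Let $r$ be the radial coordinate in this plane, and compare each $A_{i}$ with the $120$ degree sector $B_{i}$ that points along its moment. These sectors may overlap. Still, any bounded function $\lambda(r)$ has the same total integral over the $B_{i}$ as over the $A_{i}$. So it is enough to find $\lambda$ such that a sector beats a \emph{single} competing set $A$ for the functional $S_{\rho}(A)-2\E[1_{A}\lambda]$.

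We choose $\lambda$ to make the sector $B$ a critical point, and we expand this quadratic functional exactly in $h=1_{A}-1_{B}$. Both terms of the expansion are compared with one weighted measure $D$ of the symmetric difference $A\triangle B$. The linear term loses at least $0.69\rho D$ (Section \ref{secvar}), and the quadratic term gains at most $0.68\rho D$ (Sections \ref{secpert} and \ref{secmainlem}).

Several ingredients have precedents. The plane of the moments and the Hermite expansion are used in \cite{khot09,heilman14}, and \cite{heilman14} also relies on a lower bound for a first variation. Averaging over circles and comparing the averages with $1/3$ comes from \cite{heilman23}, following the spherical decomposition of \cite{hwang23}. Gou and Long \cite[Lemma 1]{gou26} use a radial multiplier to separate three cells in a different problem, that of optimal Gaussian quantizers. What we add is the one-set inequality for noise stability, Lemma \ref{mainlemma}, and its direct proof.

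\subsection{Preliminaries}\label{secpre}

Write $x=(w,y)\in\R^{2}\times\R^{n-2}$ and $w=(x_{1},x_{2})=(r\cos\theta,r\sin\theta)$. Under $\gamma_{n}$ the variables $r,\theta,y$ are independent, $\theta$ is uniform on $[-\pi,\pi]$, and $r$ has density $re^{-r^{2}/2}$ on $(0,\infty)$. We write $\E_{w}$ and $\E_{y}$ for the partial expectations. When $n=2$, the variable $y$ is absent.

The operator $T_{\rho}$ is self-adjoint, and it multiplies Hermite polynomials of degree $\ell$ by $\rho^{\ell}$; see \cite[Chapter 11]{odonnell14}. So, if $W_{\ell}(f)\geq0$ is the squared $L_{2}(\gamma_{n})$ norm of the degree $\ell$ part of $f$,
\begin{equation}\label{hermite}
S_{\rho}(f)=\sum_{\ell\geq0}\rho^{\ell}W_{\ell}(f),\qquad W_{0}(f)=(\E f)^{2},\qquad W_{1}(f)=\|\E[xf]\|_{2}^{2}.
\end{equation}
On $\R^{2}$, the kernel of $T_{\rho}$ with respect to $\gamma_{2}$ is the Mehler kernel
\begin{equation}\label{mehler}
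M_{\rho}(w,w')=\frac{1}{1-\rho^{2}}\exp\Big(\frac{2\rho\langle w,w'\rangle-\rho^{2}(r^{2}+s^{2})}{2(1-\rho^{2})}\Big),\qquad r=\|w\|_{2},\ s=\|w'\|_{2}.
\end{equation}
Since $2\abs{\langle w,w'\rangle}\leq r^{2}+s^{2}$, we have
\begin{equation}\label{mbounds}
M_{\rho}(w,w')\geq e^{-\rho(r^{2}+s^{2})}\quad(0<\rho\leq1/2),\qquad M_{1/2}(w,w')\leq\tfrac{4}{3}e^{(r^{2}+s^{2})/6}.
\end{equation}

From now on, $0<\rho\leq10^{-4}$. The model sector is
$$B\colonequals\{\abs{\theta}\leq\pi/3\}=\{x_{1}\geq r/2\}.$$
With $e_{1}=(1,0,\ldots,0)$, its first moment is
$$
\E[x1_{B}]=\beta e_{1},\qquad\beta\colonequals\frac{\sqrt{3}}{2\pi}\int_{0}^{\infty}s^{2}e^{-s^{2}/2}\,ds=\sqrt{\frac{3}{8\pi}}=0.34549\ldots
$$
The function $T_{\rho}1_{B}$ depends only on $(r,\theta)$, and it is even in $\theta$. Our multiplier is its value on the boundary of $B$:
$$\lambda(r)\colonequals T_{\rho}1_{B}(r,\pi/3).$$
Throughout Sections \ref{secvar}--\ref{secmainlem}, $A\subseteq\R^{n}$ is a measurable set, and
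\begin{equation}\label{Ddef}
h\colonequals1_{A}-1_{B},\qquad
D\colonequals\E\big[\abs{h}\abs{x_{1}-r/2}e^{-\rho r^{2}}\big]=-\E\big[h\,(x_{1}-r/2)e^{-\rho r^{2}}\big].
\end{equation}
The two expressions for $D$ agree because $h\leq0$ on $B$ and $h\geq0$ off $B$.

\section{The First Variation}\label{secvar}

On each circle, $T_{\rho}1_{B}$ decreases as $\abs{\theta}$ grows. A lower bound for the rate of decrease controls the term that is linear in $h$.

\begin{lemma}[\textbf{First Variation}]\label{lemvar}
We have $2\E[h\,(T_{\rho}1_{B}-\lambda)]\leq-0.69\rho D$.
\end{lemma}
\begin{proof}
Let $m_{r,s}(t)$ be the kernel \eqref{mehler} evaluated at $\langle w,w'\rangle=rst$. By \eqref{mbounds},
$$m_{r,s}'(t)=\frac{\rho rs}{1-\rho^{2}}\,m_{r,s}(t)\geq\rho rs\,e^{-\rho(r^{2}+s^{2})},\qquad t\in[-1,1].$$
In polar coordinates,
$$T_{\rho}1_{B}(r,\theta)=\frac{1}{2\pi}\int_{0}^{\infty}\int_{\theta-\pi/3}^{\theta+\pi/3}m_{r,s}(\cos\phi)\,d\phi\;se^{-s^{2}/2}\,ds.$$
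Let $\theta\in[0,\pi]$. Then $\cos(\theta-\pi/3)-\cos(\theta+\pi/3)=\sqrt{3}\sin\theta\geq0$, so
\begin{equation}\label{deriv}
\begin{aligned}
-\frac{\partial}{\partial\theta}T_{\rho}1_{B}(r,\theta)
&=\frac{1}{2\pi}\int_{0}^{\infty}\big[m_{r,s}(\cos(\theta-\tfrac{\pi}{3}))-m_{r,s}(\cos(\theta+\tfrac{\pi}{3}))\big]se^{-s^{2}/2}\,ds\\
&\geq\rho re^{-\rho r^{2}}\sin\theta\cdot\frac{\sqrt{3}}{2\pi}\int_{0}^{\infty}s^{2}e^{-(1+2\rho)s^{2}/2}\,ds\\
&=\rho re^{-\rho r^{2}}\sin\theta\cdot\beta(1+2\rho)^{-3/2}
\;\geq\;0.345\,\rho re^{-\rho r^{2}}\sin\theta.
\end{aligned}
\end{equation}
Integrating between $\pi/3$ and $\abs{\theta}$ shows that $T_{\rho}1_{B}-\lambda$ has the sign of $x_{1}-r/2$, and that its absolute value is at least $0.345\rho\abs{x_{1}-r/2}e^{-\rho r^{2}}$. Now multiply by $2h$ and use \eqref{Ddef}.
\end{proof}

\section{Perturbative Estimates}\label{secpert}

We next bound the Hermite weights of $h$ in terms of $D$. Each bound comes from testing $h$ against a radial function. For $\psi\colon(0,\infty)\to\R$, define
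$$N(\psi)\colonequals\int_{0}^{\infty}\psi(r)^{2}e^{-(1-2\rho)r^{2}/2}\,dr.$$
Let $c\colonequals\sqrt{2/(\pi(1-2\rho))}<0.8$. We will need four Gaussian integrals:
\begin{equation}\label{four}
\begin{aligned}
N(1)&=\sqrt{\pi/2}\,(1-2\rho)^{-1/2}<\tfrac{3}{2},&
N(r-c)&=\tfrac{\pi-2}{\sqrt{2\pi}}\,(1-2\rho)^{-3/2}<0.46,\\
N(r^{3})&=15\sqrt{\pi/2}\,(1-2\rho)^{-7/2}<24,\quad&
N(e^{r^{2}/6})&=\sqrt{3\pi/2}\,(1-6\rho)^{-1/2}<\tfrac{9}{4}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lemcircle}
If $\psi=\psi(r)$ and $N(\psi)<\infty$, then
$$
\E_{y}\big[(\E_{w}[h\psi])^{2}\big]\leq\tfrac{4}{3}N(\psi)D,\qquad
\E_{y}\big[(\E_{w}[\abs{h}\psi])^{2}\big]\leq\tfrac{8}{3}N(\psi)D.
$$
By Jensen's inequality, the same bounds hold for $(\E[h\psi])^{2}$ and $(\E[\abs{h}\psi])^{2}$, respectively.
\end{lemma}
\begin{proof}
For $\theta\in[0,\pi]$, the quotient
$$\frac{\abs{\cos\theta-1/2}}{\abs{\theta-\pi/3}}=\int_{0}^{1}\sin\big((1-t)\pi/3+t\theta\big)\,dt$$
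is concave in $\theta$, with values $3/(2\pi)$ and $9/(4\pi)$ at the endpoints. Hence, on $[-\pi,\pi]$,
$$\abs{\cos\theta-1/2}\geq\tfrac{3}{2}\xi,\qquad\text{where }\xi\colonequals\big|\abs{\theta}/\pi-1/3\big|.$$

Fix $r$ and $y$, and let a bar denote the average over $\theta$. Put $h_{+}\colonequals1_{A\setminus B}$, $h_{-}\colonequals1_{B\setminus A}$ and $a_{\pm}\colonequals\overline{h_{\pm}}$. The set $\{\xi\leq t\}$ meets each of $\{\abs{\theta}\leq\pi/3\}$ and $\{\abs{\theta}>\pi/3\}$ in a set of normalized measure at most $t$. Therefore
$$\overline{h_{\pm}\xi}=\int_{0}^{\infty}\overline{h_{\pm}1_{\{\xi>t\}}}\,dt\geq\int_{0}^{a_{\pm}}(a_{\pm}-t)\,dt=\frac{a_{\pm}^{2}}{2}.$$
So $d\colonequals\overline{\abs{h}\abs{\cos\theta-1/2}}$ is at least $\frac{3}{4}(a_{+}^{2}+a_{-}^{2})$, which gives
\begin{equation}\label{circle}
\big(\overline{h}\big)^{2}=(a_{+}-a_{-})^{2}\leq\tfrac{4}{3}d,\qquad\big(\overline{\abs{h}}\big)^{2}=(a_{+}+a_{-})^{2}\leq\tfrac{8}{3}d.
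\end{equation}
For $g=h$ or $g=\abs{h}$, the Cauchy-Schwarz inequality in $r$ says that
$$
(\E_{w}[g\psi])^{2}=\Big(\int_{0}^{\infty}\overline{g}\,\psi\,re^{-r^{2}/2}\,dr\Big)^{2}
\leq N(\psi)\int_{0}^{\infty}(\overline{g})^{2}\,re^{-\rho r^{2}}\cdot re^{-r^{2}/2}\,dr.
$$
Insert \eqref{circle}, integrate over $y$, and note that $\E[d\cdot re^{-\rho r^{2}}]=D$.
\end{proof}

The degree one part of $h$ is the only place where we use that $B$ points along the moment of $A$.

\begin{lemma}\label{lemone}
Suppose $\E[x1_{A}]=be_{1}$ with $b\geq0$, and let $\delta\colonequals b-\beta$. Then $W_{1}(h)=\delta^{2}$,
$$\abs{\delta}\leq\beta,\qquad\text{and}\qquad\abs{\delta}\leq D+0.4\sqrt{D}+0.4\abs{\E h}.$$
\end{lemma}
\begin{proof}
We have $\E[xh]=\delta e_{1}$, so $W_{1}(h)=\delta^{2}$. Since $0\leq b\leq\E\max(x_{1},0)=1/\sqrt{2\pi}<2\beta$, we get $\abs{\delta}\leq\beta$. Next, by \eqref{Ddef},
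$$
\delta=\E[hx_{1}]=-D+\tfrac{1}{2}\E[h\,(r-c)]+\E\big[h\,(x_{1}-r/2)(1-e^{-\rho r^{2}})\big]+\tfrac{c}{2}\,\E h.
$$
Since $\abs{x_{1}-r/2}(1-e^{-\rho r^{2}})\leq\frac{3}{2}\rho r^{3}$, Lemma \ref{lemcircle} and \eqref{four} bound the sum of the two middle terms, in absolute value, by
$$
\Big(\sqrt{N(r-c)/3}+\rho\sqrt{6N(r^{3})}\Big)\sqrt{D}\leq(0.392+12\rho)\sqrt{D}\leq0.4\sqrt{D}.
$$
Finally, $c/2<0.4$.
\end{proof}

The higher degrees carry an extra factor of $\rho$, so a crude estimate suffices.

\begin{lemma}\label{lemhigh}
We have $\sum_{\ell\geq2}\rho^{\ell}W_{\ell}(h)\leq32\rho^{2}D$.
\end{lemma}
\begin{proof}
For $\ell\geq2$ we have $\rho^{\ell}\leq4\rho^{2}2^{-\ell}$, so the sum is at most $4\rho^{2}S_{1/2}(h)$ by \eqref{hermite}. Let $H(y)\colonequals\E_{w}[\abs{h}e^{r^{2}/6}]$, and let $Y,Y'$ be standard Gaussian vectors in $\R^{n-2}$ with correlation $1/2$. Using \eqref{mbounds}, the Cauchy-Schwarz inequality, Lemma \ref{lemcircle} and \eqref{four} in turn,
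\begin{align*}
S_{1/2}(h)&=\E_{Y,Y'}\iint M_{1/2}(w,w')\,h(w,Y)\,h(w',Y')\,d\gamma_{2}(w)\,d\gamma_{2}(w')\\
&\leq\tfrac{4}{3}\E_{Y,Y'}[H(Y)H(Y')]\leq\tfrac{4}{3}\E_{y}[H^{2}]\leq\tfrac{4}{3}\cdot\tfrac{8}{3}\cdot\tfrac{9}{4}\,D=8D.\qedhere
\end{align*}
\end{proof}

\section{The Main Lemma}\label{secmainlem}

We can now compare one set with one sector.

\begin{lemma}\label{mainlemma}
Suppose $\gamma_{n}(A)=1/3$ and $\E[x1_{A}]=be_{1}$ with $b\geq0$. Then
$$
S_{\rho}(A)\leq S_{\rho}(B)+2\E[(1_{A}-1_{B})\lambda]-\frac{\rho}{400}\,\gamma_{n}(A\triangle B)^{2}.
$$
\end{lemma}
\begin{proof}
Here $\E h=0$. Multiplying the last inequality of Lemma \ref{lemone} by $\abs{\delta}\leq\beta$,
$$\delta^{2}\leq\beta D+0.4\abs{\delta}\sqrt{D}\leq\beta D+0.16D+\delta^{2}/4.$$
Thus $\delta^{2}\leq\frac{4}{3}(\beta+0.16)D\leq0.675D$. By \eqref{hermite} and Lemma \ref{lemhigh},
$$S_{\rho}(h)\leq\rho\delta^{2}+32\rho^{2}D\leq0.68\rho D.$$
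Since $T_{\rho}$ is self-adjoint, Lemma \ref{lemvar} now gives
\begin{equation}\label{expand}
S_{\rho}(A)-S_{\rho}(B)-2\E[h\lambda]=2\E[h\,(T_{\rho}1_{B}-\lambda)]+S_{\rho}(h)\leq-\rho D/100.
\end{equation}
To finish, Lemma \ref{lemcircle} with $\psi=1$ and \eqref{four} give $\gamma_{n}(A\triangle B)^{2}=(\E\abs{h})^{2}\leq4D$.
\end{proof}

\begin{remark}
The decimals serve only to make the range of $\rho$ explicit. As $\rho\to0$, the comparison between gain and loss reads $\frac{4}{3}\big(\beta+\frac{\pi-2}{3\sqrt{2\pi}}\big)<2\beta$, which is the inequality $\pi-2<3\sqrt{3}/4$.
\end{remark}

\section{Proof of the Main Theorem}\label{secmain}

Adding three copies of Lemma \ref{mainlemma} cancels the multiplier and yields a quantitative form of Theorem \ref{thm0}.

\begin{theorem}[\textbf{Main Theorem, with Stability}]\label{thm1}
Let $n\geq2$ and $0<\rho\leq10^{-4}$. Let $\{A_{i}\}_{i=1}^{3}$ be a partition of $\R^{n}$ with $\gamma_{n}(A_{i})=1/3$ for all $i$. Then, in suitable orthonormal coordinates, there are images $B_{1},B_{2},B_{3}$ of $B$ under rotations of the $(x_{1},x_{2})$-plane such that
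\begin{equation}\label{final}
\sum_{i=1}^{3}S_{\rho}(A_{i})\leq3S_{\rho}(B)-\frac{\rho}{400}\sum_{i=1}^{3}\gamma_{n}(A_{i}\triangle B_{i})^{2}.
\end{equation}
\end{theorem}
\begin{proof}
The vectors $z_{i}\colonequals\E[x1_{A_{i}}]$ sum to zero, so we may choose coordinates in which all three lie in the $(x_{1},x_{2})$-plane. Let $\sigma_{i}$ be a rotation of this plane, acting as the identity on $y$, with $z_{i}=\|z_{i}\|_{2}\,\sigma_{i}e_{1}$. Put $B_{i}\colonequals\sigma_{i}B$. These rotations preserve $\gamma_{n}$, $S_{\rho}$ and $\lambda$, so Lemma \ref{mainlemma} applied to $\sigma_{i}^{-1}A_{i}$ gives
$$S_{\rho}(A_{i})\leq S_{\rho}(B)+2\E[(1_{A_{i}}-1_{B_{i}})\lambda]-\frac{\rho}{400}\,\gamma_{n}(A_{i}\triangle B_{i})^{2}.$$
Since the $A_{i}$ form a partition, $\sum_{i}\E[1_{A_{i}}\lambda]=\E\lambda$. Since $\lambda$ depends only on $r$, we have $\E[1_{B_{i}}\lambda]=\frac{1}{3}\E\lambda$ for each $i$. Summing over $i$ proves \eqref{final}.
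\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0}]
A regular simplicial conical partition consists of three orthogonal images of $B$. It therefore has equal measures and $J=3S_{\rho}(B)$, so it is a maximizer by \eqref{final}. For any maximizer, \eqref{final} forces $A_{i}=B_{i}$ up to null sets. Then $B_{1},B_{2},B_{3}$ are $120$ degree sectors over the same plane whose overlaps are null, so they form a regular simplicial conical partition.
\end{proof}

The method of \cite{heilman14} does not extend to negative correlation, as that paper shows. The present one extends with a few changes. We recover in this way a small part of the negative range of \cite{heilman23,heilman26}.

\begin{theorem}\label{thm2}
Let $n\geq2$ and $0<\rho\leq10^{-4}$. Every partition $\{A_{i}\}_{i=1}^{3}$ of $\R^{n}$ satisfies $\sum_{i=1}^{3}S_{-\rho}(A_{i})\geq3S_{-\rho}(B)$. Equality holds only for regular simplicial conical partitions, up to null sets.
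\end{theorem}
\begin{proof}
Let $A$ be a set of any measure with $\E[x1_{A}]=be_{1}$ and $b\geq0$. Define $h$ and $D$ by \eqref{Ddef}, and let $\widetilde{\lambda}(r)\colonequals T_{-\rho}1_{B}(r,\pi/3)$. Since $T_{-\rho}1_{B}(r,\theta)=T_{\rho}1_{B}(r,\pi-\theta)$, the bound \eqref{deriv} holds with $+\frac{\partial}{\partial\theta}T_{-\rho}1_{B}$ on its left side. Integrating as before,
$$2\E[h\,(T_{-\rho}1_{B}-\widetilde{\lambda})]\geq0.69\rho D.$$
By Lemma \ref{lemone},
$$\delta^{2}\leq\beta D+\big(0.16D+\delta^{2}/4\big)+\big(40(\E h)^{2}+\delta^{2}/1000\big),$$
so $\delta^{2}\leq0.676D+54(\E h)^{2}$. Then \eqref{hermite} and Lemma \ref{lemhigh} give
$$S_{-\rho}(h)\geq(\E h)^{2}-\rho\delta^{2}-32\rho^{2}D\geq-0.68\rho D.$$
Expanding as in \eqref{expand},
$$S_{-\rho}(A)-S_{-\rho}(B)-2\E[h\widetilde{\lambda}]\geq\frac{\rho D}{100}\geq\frac{\rho}{400}\,\gamma_{n}(A\triangle B)^{2}.$$
Now sum over the three sets, and treat equality, exactly as in the two preceding proofs.
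\end{proof}

\section{Open Problems}

For three sets, Conjecture \ref{SSC} appears to be open outside the range $-1/2\leq\rho\leq2/5$ of \cite{heilman26}. We made no attempt to optimize our constants, and the reduction in Section \ref{secmain} is valid for every $\rho$. This suggests the following question.

\begin{question}
For which $\rho\in(0,1)$ does $S_{\rho}(A)-S_{\rho}(B)\leq2\E[(1_{A}-1_{B})\lambda]$ hold for all sets $A$ as in Lemma \ref{mainlemma}?
\end{question}

For $k\geq4$, a further idea seems to be needed. Our multiplier exists because the boundary of a sector meets each circle in two points, and a symmetry of the sector exchanges them. The boundary of a cone over a face of a tetrahedron has no such transitive symmetry on spheres. Gou and Long \cite{gou26} encounter the corresponding obstruction for quantizers.

\end{document}
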